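\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\smtx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{ex*}{Example}

\begin{document}

\title[Heegner points at ramified additive primes]{A short proof of the
Kohen--Pacetti theorem on Heegner points at ramified primes of additive
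reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohen and Pacetti constructed Heegner points on a rational elliptic curve $E$
with additive reduction at primes that ramify in an imaginary quadratic field
$K$, and showed that they are non-torsion exactly when $L'(E/K,\chi,1)\neq0$.
We deduce their theorem, for any number of such primes, from the Gross--Zagier
formula for $E$ itself and a computation with $2\times2$ matrices. The argument
also shows how to obtain such points from the ordinary parametrization
$X_0(N)\to E$.
\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about the Birch and Swinnerton-Dyer conjecture in rank one
comes from Heegner points. Let $E/\QQ$ be an elliptic curve with conductor $N$
and newform $f$, let $K$ be an imaginary quadratic field, and let $\chi$ be a
ring class character of $K$ whose conductor $c$ is prime to $N$. Write $\cO_c$
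for the order of conductor $c$ and $H_c$ for its ring class field. One wants an
explicit point of $(E(H_c)\otimes\CC)^\chi$ which is non-zero whenever
$L(E/K,\chi,s)$ has a simple zero at $s=1$.

The formulas of Gross--Zagier \cite{GZ} and Zhang \cite{Zh} leave out the primes
$p$ which ramify in $K$ and satisfy $p^2\mid N$. The formula of
Yuan--Zhang--Zhang \cite{YZZ} allows them, but does not say which
parametrization of $E$ should be used. Kohen and Pacetti \cite{KP} found one by
passing to a twist of $f$ of smaller level. Our aim is to give a simpler proof
of their result.

Let $S$ be the set of primes dividing $N$ which ramify in $K$, let $R$ be their
product, and let $m$ be the part of $N$ prime to $R$. The hypotheses are the
following.
\begin{itemize}
\item[(H1)] Every prime dividing $m$ splits in $K$.
\item[(H2)] $f=g\otimes\psi$, where $\psi$ is a Dirichlet character modulo $R$
and $g$ is a newform of level dividing $Rm$.
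\item[(H3)] If $E$ is potentially multiplicative at $p\in S$, then
$\chi(\fp)=-a_\fp$. Here $\fp$ is the prime of $K$ above $p$, and $a_\fp$ is $1$
or $-1$ according as $E/K$ has split or non-split multiplicative reduction at
$\fp$.
\end{itemize}
As in \cite{KP} we suppose that $E$ has no complex multiplication, although
Remark~\ref{rem:CM} shows that this can be dropped.

\begin{rem*}
In \cite{KP} the primes $p\in S$ exceed $3$, and $E$ is either potentially
multiplicative at $p$ or acquires good reduction over an abelian extension of
$\QQ_p$. The local representation is then $\St\otimes\nu$ or a principal series
$\pi(\nu,\nu^{-1})$, with $\nu$ tame, and (H2) holds for the character $\psi$
whose component at each $p\in S$ agrees with $\nu$ on $\ZZ_p^\times$. Hypothesis
(H3) is the local root number condition imposed in the introduction of \cite{KP}.
It cannot be omitted, and neither can the requirement that $c$ be the exact
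conductor of $\chi$; see Remark~\ref{rem:hyp}.
\end{rem*}

Let $M$ be the abelian field cut out by $\psi$, and let $X$ be the modular curve
of the group $\{\smtx ab*d\in\Gamma_0(Rm):\psi(d)=1\}$. Let $A_g/\QQ$ be an
abelian variety in the isogeny class attached to $g$, let $n$ be its dimension,
and let $\Psi_g:X\to A_g$ be a modular parametrization with $\Psi_g(\infty)=0$.
Fix a point $\tau$ of the upper half plane $\cH$ which represents a Heegner
point of conductor $c$ on $X_0(Rm)$, and put $P_c=\Psi_g(\tau)$. Groups of
points will be tensored with $\CC$, so non-torsion means non-zero.

\begin{mainthm}[Kohen--Pacetti]
There is an isogeny $\varphi:A_g\to E^n$ defined over $M$, and
$P_c\in A_g(H_cM)\otimes\CC$. For any such isogeny put
$\kappa(\sigma)=\varphi^{-1}\varphi^\sigma\in\End(A_g)\otimes\QQ$ and
\[
P^{\chi\bar\kappa}=\sum_{\sigma\in\Gal(H_cM/K)}
\bar\chi(\sigma)\,\kappa(\sigma)P_c^\sigma .
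\]
Then $\varphi(P^{\chi\bar\kappa})\in(E^n(H_c)\otimes\CC)^\chi$, and
\[
\varphi(P^{\chi\bar\kappa})\neq0\quad\Longleftrightarrow\quad
L'(E/K,\chi,1)\neq0 .
\]
\end{mainthm}

For $S=\{p\}$ and $\psi$ quadratic, $A_g$ is the twist $E_p$ of $E$ by $\psi$,
and this is \cite[Theorem 1.1 and \S2.1]{KP}. For $S=\{p\}$ and $\psi$ of order
$3$, $4$ or $6$ it is \cite[Theorem 2.15]{KP}. Larger sets $S$ are discussed in
\cite[\S3]{KP}.

The original proof takes place on $A_g$. It splits $A_g$ by Faltings' isogeny
theorem, shows that $\kappa$ is a character and identifies it with
$\psi^{\pm1}$, and finds the field of definition of $P_c$ inside a ray class
field. It then quotes a Gross--Zagier theorem for the particular point $P_c$, a
form with nebentypus and a character ramified at $p$.

We use none of these steps. Our strategy is to regard $g$ as a parametrization
$F_g$ of $E$ itself, on which a matrix $\smtx ab*d$ of the Iwahori subgroup at
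$p$ acts by $\psi_p(a/d)$. The units of $K_p$ have $a\equiv d$, so they fix
$F_g$. A uniformizer $\varpi$ of $K_p$ exchanges $a$ and $d$, so in the main
case $\psi^2\neq1$ the vectors $F_g$ and $\varpi F_g$ are independent. Thus
$F_g+\chi(\varpi)\varpi F_g$ is a non-zero eigenvector of $K_p^\times$, and for
an eigenvector the local factor in the Gross--Zagier formula is the integral of
a positive constant. No result on test vectors at the primes of $S$ is quoted.

The idea of twisting belongs to \cite{KP}. The principle that a vector should be
tested by projecting it to an eigenline of the torus is due to Gross and Prasad
\cite{GP}. The closest work to ours is that of Cai, Shu and Tian
\cite[Theorem 1.5]{CST}, who give an exact height formula for such an
eigenvector; what we do is write this eigenvector in terms of $g$. New vectors
of minimal twists are used as test vectors by File, Martin and Pitale \cite{FMP}
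and by Vatsal \cite{Va}, and we claim no novelty for our local statements. In
classical language, Lemma~\ref{lem:346} reflects the fact that the Atkin--Li
operator $W_p$ sends $g$ to a multiple of $\bar g$ \cite{AL}. For additive
primes inert in $K$ see \cite{KP16,CCL}, and for division algebras see
\cite{LRV}.

Section~\ref{sec:heegner} states the published results that we use.
Section~\ref{sec:local} constructs $F_g$ and treats the potentially
multiplicative and potentially good primes. Section~\ref{sec:general} combines
them to prove the Main Theorem. Section~\ref{sec:explicit}, which is not needed
for the proof, gives a formula in which neither $g$ nor $A_g$ appears.

\section{Parametrizations and Heegner points}\label{sec:heegner}

\subsection{Modular parametrizations}
Let $G=\GL_2(\mathbb{A}_f)$. For a compact open subgroup $U\subset G$ let
$X_U/\QQ$ be the compactified modular curve whose non-cuspidal complex points
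are the classes $[z,h]\in\GL_2(\QQ)^+\backslash(\cH\times G)/U$. Put
\[
\pi=\varinjlim_U\,\{\text{$\QQ$-morphisms $X_U\to E$ sending the cusps to
torsion points}\}\otimes_\ZZ\CC ,
\]
with $G$ acting by right translation. Fix a non-zero invariant differential
$\omega$ on $E$. By modularity, the map $F\mapsto F^*\omega$ identifies $\pi$
with the irreducible representation $\bigotimes_q\pi_q$ generated by $f$ in the
space of adelic cusp forms of weight two \cite[\S3.2]{YZZ}. In particular the
centre of $G$ acts trivially. (Morphisms are normalized in \cite{YZZ} by the
Hodge class. This class is supported on the cusps, so by the Manin--Drinfeld
theorem the two normalizations agree.)

We write $U_0(m)=\prod_qU_0(m)_q$ for the group of matrices in
$\GL_2(\widehat\ZZ)$ which are upper triangular modulo $m$, and $I_p=U_0(p)_p$
for the Iwahori subgroup. The standard facts that we use on local new vectors
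can be found in \cite{Ca,Sc}.

\subsection{Heegner points}
Embed $K$ in $M_2(\QQ)$ so that $K^\times$ is the stabilizer of $\tau$ in
$\GL_2(\QQ)^+$. To say that $\tau$ is a Heegner point of conductor $c$ on
$X_0(Rm)$ means that
\begin{equation}\label{eq:optimal}
K\cap M_2(\ZZ)=\cO_c,\quad\text{and $\cO_c$ is upper triangular modulo $Rm$.}
\end{equation}
For $F\in\pi$ put $F(\tau)=F([\tau,1])$. By Shimura's reciprocity law,
$F(\tau)\in E(K^{\mathrm{ab}})\otimes\CC$ and
\begin{equation}\label{eq:reciprocity}
F(\tau)^{\sigma_t}=(tF)(\tau)\qquad(t\in\widehat K^\times),
\end{equation}
where $t\mapsto\sigma_t$ is the Artin map, suitably normalized
\cite[\S3.1]{YZZ}. Write $\chi(t)=\chi(\sigma_t)$, and define
\[
y_\chi(F)=\frac1{[L:K]}\sum_{\sigma\in\Gal(L/K)}\bar\chi(\sigma)F(\tau)^\sigma ,
\]
where $L\supset H_c$ is any finite abelian extension of $K$ over which $F(\tau)$
is defined. The Galois group acts on this point through $\chi$, so
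$y_\chi(F)\in(E(H_c)\otimes\CC)^\chi$. By \eqref{eq:reciprocity},
\begin{equation}\label{eq:equivariance}
y_\chi(tF)=\chi(t)\,y_\chi(F)\qquad(t\in\widehat K^\times).
\end{equation}

\subsection{The Gross--Zagier formula}
Let $\Lambda(s)$ be the completion of $L(E/K,\chi,s)$, and let $\hat h$ be the
N\'eron--Tate height, extended to a positive definite Hermitian form. The
formula of Yuan--Zhang--Zhang \cite[Theorem 1.2]{YZZ} states that, for a
constant $C\neq0$,
\begin{equation}\label{eq:GZ}
\hat h(y_\chi(F))=C\,\Lambda'(1)\,\alpha(F,F)\qquad(F\in\pi).
\end{equation}
Here $\alpha=\bigotimes_q\alpha_q$, and up to a non-zero normalizing factor
\[
\alpha_q(v,w)=\int_{K_q^\times/\QQ_q^\times}\langle tv,w\rangle\,\bar\chi(t)\,dt
\]
for an invariant inner product on $\pi_q$. If $\alpha\neq0$, the sign of the
functional equation is $-1$, by the theorem of Tunnell and Saito
\cite[Theorem 1.3]{YZZ}.

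Outside $S$ we need only the classical cases of the theorem of Gross and Prasad
(\cite[\S2]{GP}; the integrals are evaluated in \cite[\S3]{CST}). They say that
$\alpha_q(v,v)\neq0$ if $v\neq0$ is fixed by the units of an order
$\mathcal R\subset M_2(\QQ_q)$ and one of the following holds:
\begin{itemize}
\item $\pi_q$ is unramified, $\mathcal R$ is maximal, and the order
$\mathcal R\cap K_q$ has the same conductor as $\chi_q$;
\item $q$ splits in $K$, $\chi_q$ is unramified, and $\mathcal R$ is an Eichler
order which contains $\cO_{K,q}$ and whose level is the conductor of $\pi_q$.
\end{itemize}

\begin{prop}\label{prop:GZ}
Suppose that a non-zero vector $F\in\pi$ satisfies
\begin{enumerate}
\item[(i)] $F$ is fixed by $U_0(m)_q$ for every $q\notin S$;
\item[(ii)] $tF=\chi(t)F$ for every $p\in S$ and $t\in K_p^\times$.
\end{enumerate}
If $L'(E/K,\chi,1)\neq0$, then $y_\chi(F)\neq0$. If $L'(E/K,\chi,1)=0$, then
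$y_\chi$ vanishes on all of $\pi$.
\end{prop}

\begin{proof}
By (i), $F=F_S\otimes\bigotimes_{q\notin S}v_q$, where $v_q$ is a new vector. By
(H1) and \eqref{eq:optimal}, each $q\notin S$ falls under one of the two cases
above. By (ii), the contribution of $S$ to $\alpha(F,F)$ is the integral of the
constant $\langle F_S,F_S\rangle$ over a compact group. Hence
$\alpha(F,F)\neq0$. The sign is therefore $-1$, so $\Lambda'(1)$ is
$L'(E/K,\chi,1)$ times a non-zero constant. Both claims now follow from
\eqref{eq:GZ}.
\end{proof}

\section{The primes ramifying in $K$}\label{sec:local}

\subsection{The twisted parametrization}
From now on let
\[
U=\left\{\smtx ab*d\in U_0(Rm):\ \psi(a\bmod R)=\psi(d\bmod R)=1\right\}.
\]
The curve $X_U$ has field of constants $M$, and it is the curve $X_{/M}$
regarded as a scheme over $\QQ$; the component formed by the points $[z,1]$ is
$X(\CC)$. A $\QQ$-morphism $X_U\to E$ is thus the same as an $M$-morphism
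$X\to E$. If $J$ is the Jacobian of $X$, the Manin--Drinfeld theorem gives
\[
\pi^U=\Hom_M(J,E)\otimes\CC .
\]
Let $\prod_q\psi_q$ be the id\`ele class character with $\psi_q(q)=\psi(q)$ for
$q\nmid R$. We denote it by $\psi$ as well.

\begin{lemma}\label{lem:Fg}
There is a unique $F_g\in\pi^U$ such that $F_g^*\omega=g(z)\,dz$ on $X(\CC)$. It
is a pure tensor $\bigotimes_qv_q$, where $v_q$ is a new vector for
$\pi_q\otimes\psi_q^{-1}$. For $p\in S$,
\begin{equation}\label{eq:iwahori}
\gamma v_p=\psi_p(a/d)\,v_p\qquad\text{for all }\gamma=\smtx ab*d\in I_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf g$ be the adelic lift of $g(z)\,dz$. It is a tensor product of new
vectors, and is fixed by the matrices of $\GL_2(\widehat\ZZ)$ with bottom row
$(0,1)$ modulo $Rm$. By (H2), the form $(\psi\circ\det)\,\mathbf g$ lies in the
representation generated by $f$. So it equals $F_g^*\omega$ for some
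$F_g\in\pi$, and on the points $[z,1]$ it is $g(z)\,dz$. The matrices just
mentioned act on $F_g$ through $\psi\circ\det$, and the centre acts trivially.
Writing $\gamma=d\cdot(d^{-1}\gamma)$ gives \eqref{eq:iwahori}. In the same way
$U_0(m)_q$ fixes $v_q$ for $q\notin S$, since $\psi_q$ is unramified. Thus
$F_g\in\pi^U$.

For uniqueness, let $\Theta:J\to E^r$ be the map whose coordinates are a
$\ZZ$-basis of $\Hom_M(J,E)$. Since $\End_M(E)=\ZZ$, every proper abelian
subvariety of $E^r$ defined over $M$ satisfies a non-trivial linear relation
with integer coefficients. So $\Theta$ is surjective, and its coordinates pull
$\omega$ back to linearly independent differentials.
\end{proof}

For $p\in S$ choose a uniformizer $\varpi_p$ of $K_p$. Since $\fp^2=(p)$, we
have $\chi(\varpi_p)=\chi(\fp)=\pm1$.

\begin{lemma}\label{lem:torus}
We have $\varpi_p\in\smtx01p0I_p$ for $p\in S$, and $\widehat\cO_c^\times$ acts
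trivially on $\pi^U$.
\end{lemma}

\begin{proof}
By \eqref{eq:optimal}, the matrix $\varpi_p$ is integral and upper triangular
modulo $p$. It is also nilpotent modulo $p$, so both diagonal entries are
divisible by $p$. Its determinant has valuation one, and the first claim
follows. Every element of $\cO_{K,p}=\ZZ_p+\ZZ_p\varpi_p$ therefore has diagonal
entries congruent to each other modulo $p$. Together with \eqref{eq:optimal},
this gives $\widehat\cO_c^\times\subset\widehat\ZZ^\times U$.
\end{proof}

Fix $p\in S$ and put
\[
\tilde v_p=v_p+\chi(\varpi_p)\,\varpi_pv_p .
\]
We shall show that $\tilde v_p\neq0$. The representation
$\pi_p\otimes\psi_p^{-1}$ has conductor dividing $p$ and central character
$\psi_p^{-2}$. So there are three possibilities: it is an unramified twist of
the Steinberg representation, it is unramified, or $\psi_p^2$ is ramified.

\subsection{The potentially multiplicative case}
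The first possibility occurs when $E/\QQ_p$ is the twist of a Tate curve by a
character $\nu$ with $\nu^2=1$. Then $\pi_p=\St\otimes\nu$, and
$a_\fp=\nu(\det\varpi_p)$ because $\det\varpi_p$ is the norm of $\varpi_p$.

\begin{lemma}\label{lem:mult}
In this case $\tilde v_p=2v_p$.
\end{lemma}

\begin{proof}
The vector $v_p$ is the twist by $\nu$ of the $I_p$-fixed vector of $\St$, on
which $\smtx01p0$ acts by $-1$. By Lemma~\ref{lem:torus},
$\varpi_pv_p=-a_\fp v_p$. Now apply (H3).
\end{proof}

\subsection{The potentially good case}
The other two possibilities correspond to $\psi_p$ having order $2$, or order
greater than $2$, on $\ZZ_p^\times$.

\begin{lemma}\label{lem:2}
If $\pi_p\otimes\psi_p^{-1}$ is unramified, then $v_p$ and $\varpi_pv_p$ are
linearly independent.
\end{lemma}

\begin{proof}
The line $\CC v_p$ is stable under $\GL_2(\ZZ_p)$. This group and $\varpi_p$
generate $\GL_2(\QQ_p)$, which stabilizes no line in $\pi_p$.
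\end{proof}

\begin{lemma}\label{lem:346}
If $\psi_p^2$ is ramified, then $v_p$ and $\varpi_pv_p$ are linearly
independent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:torus}, conjugation by $\varpi_p$ preserves $I_p$ and
exchanges the diagonal entries modulo $p$. So $I_p$ acts on the two vectors by
the distinct characters $\psi_p(a/d)$ and $\psi_p(d/a)$.
\end{proof}

\section{The general case}\label{sec:general}

\begin{thm}\label{thm:Fg}
If $L'(E/K,\chi,1)\neq0$, then $y_\chi(F_g)\neq0$. If $L'(E/K,\chi,1)=0$, then
$y_\chi$ vanishes on all of $\pi$.
\end{thm}

\begin{proof}
Consider the vector
\[
\tilde F=\prod_{p\in S}\bigl(1+\chi(\varpi_p)\varpi_p\bigr)F_g
=\bigotimes_{p\in S}\tilde v_p\otimes\bigotimes_{q\notin S}v_q .
\]
It is non-zero by Lemmas~\ref{lem:mult}--\ref{lem:346}, and it satisfies
condition (i) of Proposition~\ref{prop:GZ}. For $p\in S$, the group
$\cO_{K,p}^\times$ fixes $v_p$ by Lemma~\ref{lem:torus}, and hence so does
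$\varpi_p^2\in p\,\cO_{K,p}^\times$. As $K_p^\times$ is commutative, the units
fix $\tilde v_p$, and $\varpi_p\tilde v_p=\chi(\varpi_p)\tilde v_p$. This is
condition (ii). Finally $y_\chi(\tilde F)=2^{|S|}y_\chi(F_g)$ by
\eqref{eq:equivariance}, and Proposition~\ref{prop:GZ} gives the result.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The differentials of $A_g$ pull back to the span of the Galois conjugates of
$g(z)\,dz$. Since $f$ has rational coefficients, each conjugate of $g$ satisfies
(H2) for a conjugate of $\psi$, which has the same kernel as $\psi$. By
Lemma~\ref{lem:Fg}, all these differentials are pulled back from $E^r$ under
$\Theta$. So $J\to A_g$ kills the identity component of $\ker\Theta$. Up to
isogeny over $M$, the variety $A_g$ is therefore a quotient of $E^r$, and hence
a power of $E$.

Let $\varphi:A_g\to E^n$ be any isogeny over $M$, and let
$F_1,\dots,F_n\in\pi^U$ be the coordinates of $\varphi\circ\Psi_g$. By
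Lemma~\ref{lem:torus} and \eqref{eq:reciprocity}, the point
$\varphi(P_c)=(F_i(\tau))_i$ lies in $E^n(H_c)\otimes\CC$. Thus
$P_c\in A_g(H_cM)\otimes\CC$. By the definition of $\kappa$ we have
$\varphi(\kappa(\sigma)P_c^\sigma)=\varphi(P_c)^\sigma$, and so
\[
\varphi(P^{\chi\bar\kappa})=[H_cM:K]\cdot
\bigl(y_\chi(F_1),\dots,y_\chi(F_n)\bigr)\in(E^n(H_c)\otimes\CC)^\chi .
\]
As $\varphi$ is an isogeny, $g(z)\,dz$ is a linear combination of the
$F_i^*\omega$. By the uniqueness in Lemma~\ref{lem:Fg}, $F_g$ is the same
combination of the $F_i$. Theorem~\ref{thm:Fg} now shows that some $y_\chi(F_i)$
is non-zero if and only if $L'(E/K,\chi,1)\neq0$.
\end{proof}

\begin{rem}\label{rem:hyp}
Two hypotheses are stated here more explicitly than in \cite{KP}.

First, let $S=\{p\}$, with $E$ additive and potentially multiplicative at $p$,
and let $\psi_K$ be the genus character $\psi\circ\mathrm N_{K/\QQ}$. Then (H3)
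says that the local root number $\varepsilon_p(E_p)$ equals
$(\chi\psi_K)(\fp)$. In \cite[\S1]{KP} the condition is written
$\varepsilon_p(E_p)=1$, which agrees with (H3) when $(\chi\psi_K)(\fp)=1$. If
(H3) fails, then $\varpi_pF_g=-\chi(\varpi_p)F_g$, so the point is zero by
\eqref{eq:equivariance}. The sign of the functional equation is then $+1$
\cite[\S1A]{CST}. Thus, with or without (H3), the point is non-zero exactly when
$L(E/K,\chi,s)$ has a simple zero at $s=1$.

Second, $c$ must be the exact conductor of $\chi$, as in the classical setting.
For $\chi=1$ and an inert prime $\ell\nmid N$, the norm relation shows that
passing from conductor $1$ to conductor $\ell$ multiplies $y_\chi(F_g)$ by
$a_\ell(E)/(\ell+1)$, and this factor can vanish.
\end{rem}

\begin{rem}\label{rem:CM}
The absence of complex multiplication was used only through $\End_M(E)=\ZZ$,
which follows from (H2). Indeed, suppose that $E$ has complex multiplication by
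a subfield of $M$, with quadratic character $\eta$. Then $\eta$ is unramified at
the primes outside $S$, and $\pi\otimes\eta\simeq\pi$. For $p\in S$ the inertial
characters of $\pi_p$ are $\psi_p$ and $\psi_p^{-1}$, so $\eta_p$ equals $1$ or
$\psi_p^{-2}$ on $\ZZ_p^\times$. Hence $\eta$ is even, which is impossible for
an imaginary field.
\end{rem}

\section{Computing the points}\label{sec:explicit}

In \cite{KP} the points are computed by finding the periods of $A_g$ and
splitting $A_g$ with Atkin--Li operators. One can instead use the ordinary
parametrization $\Phi:X_0(N)\to E$, at the price of evaluating it at more CM
points. The device is the classical expression of a twist as a sum of translates
\cite[Proposition 3.64]{Sh}. When $p$ is inert in $K$, traces of CM points of
conductor divisible by $p$ were studied by Kohen \cite{Ko}.

Assume that $E$ is additive at every prime of $S$. Then $N=R^2m$, and $\psi$ has
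conductor $R$.

\begin{prop}\label{prop:explicit}
For $u\in\ZZ$ we have $\Phi(\tau+u/R)\in E(H_{cR})\otimes\CC$. The sum
\[
\sum_{\sigma\in\Gal(H_{cR}/K)}\ \sum_{u\in(\ZZ/R\ZZ)^\times}
\bar\chi(\sigma)\,\psi(u)\,\Phi\Bigl(\tau+\frac uR\Bigr)^\sigma
\]
equals $y_\chi(F_g)$ times a non-zero constant. In particular it lies in
$(E(H_c)\otimes\CC)^\chi$, and is non-zero exactly when $L'(E/K,\chi,1)\neq0$.
\end{prop}

\begin{proof}
Put $\Phi_u=\smtx1{-u/R}01\Phi\in\pi$, so that $\Phi_u(\tau)=\Phi(\tau+u/R)$. By
\eqref{eq:optimal}, conjugation by $\smtx1{u/R}01$ takes $\cO_{cR}=\ZZ+R\cO_c$
to integral matrices which are upper triangular modulo $N$. So
$\widehat\cO_{cR}^\times$ fixes $\Phi_u$, and \eqref{eq:reciprocity} gives the
first claim. The sum in the statement is $[H_{cR}:K]\,y_\chi(B)$, where
$B=\sum_u\psi(u)\Phi_u$.

By the Chinese remainder theorem, $B$ is a pure tensor $\bigotimes_qb_q$, with
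$b_q=v_q$ for $q\notin S$. For $p\in S$ we use the Kirillov model of $\pi_p$ for
an unramified additive character. Its inner product is that of
$L^2(\QQ_p^\times)$. Since the Euler factor of $E$ at $p$ is $1$, the new vector
is $1_{\ZZ_p^\times}$. Evaluating a Gauss sum shows that $b_p$ is a non-zero
multiple of $\psi_p1_{\ZZ_p^\times}$. The function $v_p$ is supported in
$\ZZ_p$, and on $\ZZ_p^\times$ it is a non-zero multiple of $\psi_p$. Hence
$\langle b_p,v_p\rangle\neq0$. It follows that
$\langle b_p,\tilde v_p\rangle\neq0$ in each of the three cases:
\begin{itemize}
\item In Lemma~\ref{lem:mult}, $\tilde v_p=2v_p$.
\item In Lemma~\ref{lem:2}, $\varpi_p\in\smtx100p\GL_2(\ZZ_p)$. So $\varpi_pv_p$
is a multiple of $x\mapsto v_p(x/p)$, which vanishes on $\ZZ_p^\times$.
\item In Lemma~\ref{lem:346}, the matrices $\smtx a001$ with $a\in\ZZ_p^\times$
act on $b_p$ and $\varpi_pv_p$ by different characters, so these vectors are
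orthogonal.
\end{itemize}
Thus $\langle B,\tilde F\rangle\neq0$. By local multiplicity one
\cite[Theorem 1.3]{YZZ}, the vectors satisfying (i) and (ii) form the line
$\CC\tilde F$. The average of $\bar\chi(t)\,tB$ over
$\prod_{p\in S}K_p^\times/\QQ_p^\times$ is therefore $\lambda\tilde F$ with
$\lambda\neq0$. By \eqref{eq:equivariance},
$y_\chi(B)=\lambda\,y_\chi(\tilde F)=2^{|S|}\lambda\,y_\chi(F_g)$.
\end{proof}

\begin{ex*}
Take the curve of conductor $196$ in \cite[\S4]{KP}, with $K=\QQ(\sqrt{-7})$,
$\chi=1$, $\psi$ cubic modulo $7$ and $\tau=(21+\sqrt{-7})/56$. For
$1\le u\le6$, the point $\tau+u/7$ is a root of
\[
196z^2-7(8u+21)z+(4u^2+21u+28),
\]
which has discriminant $-7^3$. By Proposition~\ref{prop:explicit} and
Theorem~\ref{thm:Fg}, $L'(E/K,1)\neq0$ if and only if one of the six points
$\operatorname{Tr}_{H_7/K}\Phi(\tau+u/7)$ has infinite order.
\end{ex*}

\end{document}
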